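# Phase transitions of driven-dissipative Rydberg lattices are confined to a bounded region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational calculations for a van der Waals interacting Rydberg gas on a square lattice predict a first-order line that separates a blockade phase from a facilitation phase across the whole parameter space and ends only when dephasing is added. We prove that the exact steady state cannot have this global phase diagram. For any ratio of interaction to decay, and with the full long-range tail, the Liouvillian is gapped uniformly in the system size and all local observables are analytic outside a compact set of Rabi frequencies, detunings, and dephasing rates. This set stays away from zero drive. Weakly and strongly driven gases therefore belong to the same phase, even without dephasing. The main tool is a stability theorem for product steady states that tolerates arbitrarily strong coherent interactions. Whether a transition occurs inside the compact set remains open.

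---

Laser-driven Rydberg gases show collective behavior far from equilibrium, including bistability and self-organization [1]. Their interactions exceed the decay rate by orders of magnitude and extend over many lattice sites. This combination produces the Rydberg blockade [2], and it also makes approximations to the steady state hard to control [3].

Mean-field, variational, and tensor network studies of short-range models indicate bistability or a liquid-gas transition [4–7]. For the van der Waals potential, Kazemi and Weimer [8] obtained a variational phase diagram with two phases, divided everywhere by a first-order line unless dephasing is present. More recent tensor network methods treat long-range couplings numerically [9]. Exact solutions exist without the drive [10] and for uniform all-to-all interactions [11]. Rigorous perturbation theory around independent atoms [12] needs interactions that are weak compared with the dissipation, which excludes the blockade. Rapid mixing ensures that local observables change little under a perturbation [13], but this does not rule out a small jump. Moreover, arbitrarily weak local perturbations can destroy rapid mixing itself [14].

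This Letter determines the global structure of the phase diagram without an ansatz or a truncation of the interaction. We prove a uniform gap and analyticity for weak driving, for strong dephasing, and for strong driving or detuning, in each case for arbitrarily strong interactions. Together, these regimes enclose every possible phase transition. To our knowledge, this is the first such result for the blockaded lattice gas. We also obtain the exact pair correlation function of the infinite lattice in the limit of weak driving.

*Model.—* We use the model of Ref. [8] on an arbitrary finite set $\Lambda\subset\mathbb Z^2$. With $\hbar=1$, $\sigma_i=|g\rangle\langle r|_i$, and $n_i=\sigma_i^\dagger\sigma_i$, the Hamiltonian is

$$H=-\Delta\sum_i n_i+\frac{\Omega}{2}\sum_i(\sigma_i+\sigma_i^\dagger)+\sum_{i<j}V_{ij}n_in_j ,\tag{1}$$

where $V_{ij}=C_6/r_{ij}^6$. Observables evolve under

$$\mathcal L O=i[H,O]+\sum_c\Big(c^\dagger Oc-\tfrac12\{c^\dagger c,O\}\Big).\tag{2}$$

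The jump operators $c$ are $\sqrt\gamma\,\sigma_i$ and $\sqrt{\gamma_p}\,\sigma_z^{(i)}$, with $\gamma>0$ and $\gamma_p\ge0$. Coherences decay at the rate $\Gamma=\gamma/2+2\gamma_p$.

The interaction enters our bounds through two numbers,

$$N_b=1+\sum_{j\ne0}\min\Big(1,\frac{|V_{0j}|}{\Gamma}\Big),\qquad J=\sum_{j\neq0}|V_{0j}|\,(1+6|j|)^{3/2},\tag{3}$$

where $|j|$ is the maximum norm in lattice units. The first counts the atoms in a blockade volume. All proofs hold for any real, translation-invariant interaction with $J<\infty$, including nearest-neighbor models.

The parameters of Ref. [8] are a lattice spacing $a=532\,$nm, $C_6/a^6\approx2\pi\times750\,$MHz, and $\gamma=2\pi\times1\,$MHz. They give $J<100\,C_6/a^6$ and, without dephasing, $N_b\approx54$.

*Weighted treatment of long-range correlations.—* The hardest regime is that of strong fields. The dressed atoms still exchange excitations at a rate of order $J\gg\gamma$, so a local operator spreads over many sites before it decays. An expansion in the interaction is therefore not available.

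Instead, we use that the resonant part of the interaction commutes with the product steady state of the dressed atoms. In the scalar product defined by this state, it generates a rotation and cannot counteract the damping. To retain spatial information, we give an operator supported on a set $X$ the weight $e^{\Phi(X\cup\{0\})}$, where

$$\Phi(X)=3\int_\ell^\infty\Big(\frac{|X^r|}{r^2}-1\Big)\frac{dr}{r}.\tag{4}$$

Here $|X^r|$ is the area covered by axis-parallel squares of side $r$ centered on the points of $X$.

Adding a site next to $X$ changes the weight only by a factor $1+O(1/\ell)$. For $\ell\sim J/\gamma$, the interaction then remains almost a rotation. Adding a distant site is expensive, so an extensive perturbation effectively acts on only $O(\ell^2)$ sites per point of $X$. As a result, the gap survives all local perturbations up to a strength of order $\gamma^2/J$, whether or not they preserve the steady state. The precise statement is Proposition 1 of the Supplemental Material, which also contains all other proofs.

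*Steady state phase diagram.—* We fix $\gamma$ and the interaction. A point $(\Omega,\Delta,\gamma_p)$ is called *regular* if the following holds in a neighborhood of it:

- Every finite lattice has a unique steady state, and the Liouvillian gap has a positive lower bound independent of $\Lambda$.
- The steady state value of every local observable converges as $\Lambda\uparrow\mathbb Z^2$, and the limit is analytic in $(\Omega,\Delta,\gamma_p)$.

At a regular point there is no dissipative phase transition of any order in the usual sense [15], where the long-time limit precedes the thermodynamic limit.

**Theorem.** *A point is regular, with a gap of at least $\gamma/32$, if it satisfies any one of the conditions*

$$\begin{aligned}
\text{(i)}\quad&20\,N_b\,\Omega^2\le\gamma\,\Gamma,\\
\text{(ii)}\quad&\Gamma\ge\gamma+12J,\\
\text{(iii)}\quad&\sqrt{\Omega^2+\Delta^2}\ge10^8\,(\gamma+\gamma_p+J)^3/\gamma^2 .
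\end{aligned}\tag{5}$$

The set of singular points is closed by definition. On this set, (ii) bounds $\gamma_p$, and (iii) then bounds $\Omega$ and $\Delta$. Hence the singular set is compact, and by (i) it has a positive distance from $\Omega=0$.

Now consider $\gamma_p=0$. Start from a weakly driven gas at any detuning, and increase $|\Delta|$ within region (i) until region (iii) is reached. Then move within (iii) to arbitrarily strong driving at the original detuning. This path meets no singularity, so the dilute gas and the saturated gas are the same phase.

The statement of Ref. [8] that a first-order line divides the entire parameter space can therefore hold only within a finite window. If the line exists and is the only transition, it must close on itself or have two end points, already without dephasing. It also cannot emerge from the point $\Omega=\Delta=0$.

Condition (i) compares the collective Rabi frequency $\sqrt{N_b}\,\Omega$ with the dissipation. It holds for every detuning, including all facilitation resonances. For the parameters above, it covers $\Omega\le2\pi\times21\,$kHz.

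The constants are conservative. In particular, (iii) lies far beyond experimental field strengths. It fixes the topology of the phase diagram of the model, but it does not locate the end points or test the variational transition at its predicted position.

*Suppression of transitions by dephasing.—* Reference [8] found numerically that dephasing removes the density jump at a particular detuning. Condition (ii) proves that a single finite dephasing rate removes all transitions, for all $\Omega$ and $\Delta$ at once. The required rate stays bounded as $\gamma\to0$.

Mean-field theory, cf. Ref. [4], gives a nonrigorous benchmark for these bounds. With $\bar V=\sum_jV_{0j}$ and $\xi=\Omega^2\Gamma/\gamma$, its density obeys

$$2n=\frac{\xi}{\xi+\Gamma^2+(\Delta-\bar Vn)^2}.$$

This equation is bistable for some $\Delta$ when $3\sqrt3\,\bar V\xi>16(\xi+\Gamma^2)^{3/2}$, which requires $\Gamma<\bar V/8$. For many individually weak couplings with $\bar V\gg\Gamma$, bistability sets in at $N_b\Omega^2\approx3\gamma\Gamma$. Conditions (i) and (ii) thus have the same form as the mean-field thresholds. The benchmark also suggests that the cubic dependence on $J$ in (iii) is not optimal.

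*Pair correlations.—* By the theorem, the expansion in $\Omega$ has a nonzero radius of convergence on the infinite lattice. For $\gamma_p=0$, its leading term gives

$$\lim_{\Omega\to0}g_2(r_{ij})=\lim_{\Omega\to0}\frac{\langle n_in_j\rangle}{\langle n_i\rangle\langle n_j\rangle}=\frac{4\Delta^2+\gamma^2}{(2\Delta-V_{ij})^2+\gamma^2}.\tag{6}$$

This is the two-atom expression of standard weak-drive theory [16], shown here to remain exact when the thermodynamic limit is taken first. It vanishes as $r^{12}$ at short distances, whereas the ansatz of Ref. [8] imposes $r^6$.

Equation (6) exceeds one whenever $0<V_{ij}<4\Delta$. At $\Delta=2\pi\times40\,$MHz, it gives $g_2(a)\approx0.014$ but $g_2(\sqrt2a)\approx34$. Strong bunching is thus present at arbitrarily low density and does not by itself signal a separate phase.

In summary, all steady state transitions of the driven-dissipative Rydberg lattice gas lie in a bounded region, and one can pass around this region without adding dephasing. The underlying stability theorem applies to other weakly damped spin systems whose dominant interactions preserve a product state. The main open problem is to decide whether the bounded region contains a transition at all.

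---

# Supplemental Material

## I. From uniform bounds to the thermodynamic limit

Throughout, constants are independent of $\Lambda$. We replace $V$ by $uV$ and write $\mathbf p=(\Omega,\Delta,\gamma_p)$. Since $\mathcal L$ is affine in $(\mathbf p,u)$, it is also defined for complex parameters.

We call a real point $(\mathbf p,u)$ *controlled* if there are a constant $g>0$ and a $\Lambda$-independent complex ball around the point on which the following holds:

- **(C1)** Zero is an algebraically simple eigenvalue of $\mathcal L$, and all other eigenvalues have real part at most $-g$.
- **(C2)** The linear functional defined by $\omega_\Lambda\circ\mathcal L=0$ and $\omega_\Lambda(1)=1$ obeys $|\omega_\Lambda(O)|\le C_O$ for every local $O$.

For physical parameters, $\omega_\Lambda$ is the steady state.

**Lemma 1.** *If $(\mathbf p,u)$ is controlled for all $u\in[0,1]$, then $\mathbf p$ is regular.*

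*Proof.* Uniqueness and the gap follow from (C1). By compactness of $[0,1]$, the functions $\omega_\Lambda(O)$ are holomorphic and uniformly bounded on the product of a complex ball around $\mathbf p$ and a connected complex neighborhood of $[0,1]$. By Montel's theorem, it suffices to show that all subsequential limits agree.

Fix physical parameters in the ball and write $\mathcal L=\mathcal L_{\rm f}+u\mathcal V$, where $\mathcal L_{\rm f}$ describes free atoms with steady state $\omega_{\rm f}$. Define $\mathcal R$ by $\mathcal L_{\rm f}\mathcal RO=O-\omega_{\rm f}(O)$ and $\omega_{\rm f}(\mathcal RO)=0$. The map $\mathcal R$ does not enlarge supports, and its norm on operators supported on $m$ sites is bounded in terms of $m$ alone.

Iterating the identity $\omega_\Lambda(O)=\omega_{\rm f}(O)-u\,\omega_\Lambda(\mathcal V\mathcal RO)$ shows that the $k$th Taylor coefficient at $u=0$ is $(-1)^k\omega_{\rm f}((\mathcal V\mathcal R)^kO)$. This is a sum over sequences of $k$ bonds in $\Lambda$, each touching the support generated so far. Each term is independent of $\Lambda$ and bounded by a constant times the product of its couplings $|V_{ij}|$.

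Since $\sum_j|V_{0j}|<\infty$, every coefficient converges as $\Lambda\uparrow\mathbb Z^2$. The identity theorem, applied first in $u$ and then in $\mathbf p$, shows that all limits agree. ∎

The estimates below use only upper bounds on $|V_{ij}|$, so they hold unchanged for $uV$ with $u\in[0,1]$. We therefore suppress $u$ and show that each condition in Eq. (5) implies control.

## II. Weak driving

### A. Proof for condition (i)

We treat the hierarchy of moments in the spirit of the Kirkwood–Salsburg method [17], using a basis in which the strong couplings act only as phases.

Let $B(i)=\{j:|V_{ij}|>\Gamma\}$ have $z$ elements on the infinite lattice, and let $J_w=\sum_{j\notin B(0)}|V_{0j}|$. Then $N_b=1+z+J_w/\Gamma$.

A *word* $e$ assigns to each site one of the letters $\sigma^\dagger$, $\sigma$, $n$, or a blank. Let $T$ be the set of sites carrying $\sigma^\dagger$ or $\sigma$, let $t=|T|$, and let $y$ be the number of letters $n$. We read a word as a tensor product. A blank stands for $1-n$ on $B(T)=\bigcup_{i\in T}B(i)$, and for $1$ elsewhere.

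For a fixed pattern on $T$, the words give a basis of the diagonal operators on the remaining sites. Hence all words together form an operator basis. We give them the weights $\nu(e)=k^t\lambda^y$, with

$$\lambda=\frac1{8N_b},\qquad k=\frac{9\gamma\lambda}{16\,\Omega_0},\qquad \Omega_0^2=\frac{\gamma\Gamma}{20N_b}.$$

Write $\mathcal Le=\sum_{e'}L_{e'e}e'$ and $K_e=\sum_{e'\ne e}|L_{e'e}|\,\nu(e')/\nu(e)$. There are three kinds of contributions.

1. *Detuning and dissipation* give $\mathrm{Re}\,L_{ee}=-\Gamma t-\gamma y$. They also map $1-n$ to $\gamma n$ on at most $zt$ sites, which adds at most $\gamma\lambda zt$ to $K_e$.

2. *The interaction* multiplies $e$ by $i(v+\sum_{j\notin T}v_jn_j)$, with real $v,v_j$ and $|v_j|\le\sum_{i\in T}|V_{ij}|$. The factor $n_j$ acts as $1$ on a letter $n$ and as $0$ on a blank in $B(T)$. Only blanks outside $B(T)$ produce new words, which adds at most $\lambda J_wt$.

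3. *The drive* maps $n\mapsto\frac{i\Omega}2(\sigma-\sigma^\dagger)$, maps $1-n$ to the negative of this, and maps $\sigma\mapsto\frac{i\Omega}2(2n-1)$, with the adjoint rule for $\sigma^\dagger$. In each case $T$ changes by one site. At most $z$ blanks must then be re-expanded, each at the cost of a factor $1+\lambda$. Expanding $2n-1$ costs at most $(1+\lambda)^2$. The total factor is at most $F=(1+\lambda)^{z+2}\le e^{1/4}<4/3$.

For $|\Omega|\le\Omega_0$, and using $\gamma\le2\Gamma$, we find

$$\begin{aligned}K_e&\le t\Big[\lambda(\gamma z+J_w)+\Omega_0Fkz+\frac{\Omega_0F}{2k}\Big]+y\,\frac{\Omega_0Fk}{\lambda}\\&\le t\,\Gamma\Big[\frac14+\frac3{16}+\frac12\Big]+\frac34\gamma y .\end{aligned}$$

It follows that

$$\mathrm{Re}\,L_{ee}+K_e\le-\frac{\gamma}{32}(t+y).\tag{S1}$$

A complex parameter change of size $\delta$ changes the left side by at most a constant times $\delta(t+y)$. Thus Eq. (S1) holds with $\gamma/64$ on a $\Lambda$-independent ball. Since $\mathcal L1=0$, Gershgorin's theorem for the columns $e\ne1$ gives (C1), with a gap of at least $\gamma/32$ at the center of the ball.

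Next, let $m\ge1$ be the maximum of $|\omega_\Lambda(e)|/\nu(e)$ over all words. If it were attained at some $e\neq1$, then $\omega_\Lambda(\mathcal Le)=0$ would give $|L_{ee}|m\le K_em$, contradicting $K_e<|L_{ee}|$. Hence $|\omega_\Lambda(e)|\le\nu(e)$ for every word. A local operator expands into words of bounded total weight, which proves (C2). ∎

### B. Derivation of the pair correlation function

Let $\gamma_p=0$. For possibly overlapping sets $X$ and $Y$, define the moment $M_{XY}=\langle\prod_{i\in X}\sigma_i^\dagger\prod_{j\in Y}\sigma_j\rangle$, of degree $d=|X|+|Y|$. Let $E_Y=-\Delta|Y|+\sum_{i<j\in Y}V_{ij}$. Stationarity gives

$$0=\Big[i(E_X-E_Y)-\frac{\gamma d}2\Big]M_{XY}+\frac{i\Omega}2\Big[\sum_{j\in X}M_{X\setminus j,Y}-\sum_{j\in Y}M_{X,Y\setminus j}\Big]+\dots$$

The omitted terms are moments of degree $d+2$, and $\Omega$ times moments of degree $d+1$. At $\Omega=0$, the system for $d\ge1$ is triangular and invertible. By induction, $M_{XY}=O(\Omega^d)$, so the omitted terms do not affect the leading order.

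The remaining recursion is solved by $M_{XY}=a_X^*a_Y$, where $a_\emptyset=1$ and

$$(E_Y-i\gamma|Y|/2)\,a_Y=-\frac\Omega2\sum_{j\in Y}a_{Y\setminus j}.$$

In particular,

$$a_{\{i\}}=\frac{\Omega}{2\Delta+i\gamma},\qquad a_{\{i,j\}}=\frac{\Omega\,a_{\{i\}}}{2\Delta-V_{ij}+i\gamma}.$$

These coefficients do not depend on $\Lambda$. The locally uniform convergence in Lemma 1 carries them over to the infinite lattice, and the ratio $|a_{\{i,j\}}|^2/|a_{\{i\}}|^4$ is Eq. (6).

## III. Weighted treatment of long-range correlations

### A. Properties of the weight

Let $\ell\ge1$ be an integer. On finite nonempty sets, the function $\Phi$ of Eq. (4) is finite, increases under inclusion, and vanishes on single sites. It also satisfies

$$\Phi(X\cup Z)\le\Phi(X)+\Phi(Z)\quad\text{if }X\cap Z\ne\emptyset,\tag{S2}$$

$$e^{\Phi(\{i,j\})}\le(1+6|i-j|/\ell)^3,\tag{S3}$$

$$\sum_{j\in\mathbb Z^2}e^{\Phi(X)-\Phi(X\cup\{j\})}\le17\ell^2|X|.\tag{S4}$$

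Equation (S2) holds because $X^r$ and $Z^r$ share a full square.

For Eq. (S3), put $x=2|i-j|/\ell$. The second square adds an area of at most $\min(r^2,2r|i-j|)$. Therefore $\Phi/3\le x$ for $x\le1$, and $\Phi/3\le1+\ln x$ for $x>1$. Both bounds are at most $\ln(1+3x)$.

For Eq. (S4), let $D$ be the distance from $j$ to $X$. For $r\le D$, the square around $j$ adds its full area. The summand is therefore at most

$$\min(1,\ell^3/D^3)\le\sum_{i\in X}\min(1,\ell^3/|i-j|^3).$$

For each $i$, the sum over $j$ equals $(2\ell+1)^2+8\ell^3\sum_{m>\ell}m^{-2}\le17\ell^2$.

### B. Bounds on local superoperators

Let $\varrho$ be a product of identical full-rank single-site states, and define

$$\langle A,B\rangle_\varrho=\mathrm{Tr}(\varrho^{1/2}A^\dagger\varrho^{1/2}B).$$

This makes the operator space a tensor product of Hilbert spaces, in each of which $1$ is a unit vector. Norms of local superoperators refer to this scalar product.

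Every operator has an orthogonal decomposition $O=\sum_{X\subset\Lambda}O_X$, where $O_X$ is orthogonal to $1$ on each site of $X$ and equals $1$ elsewhere. Let $Q_Z$ project onto the components with $X\cap Z\ne\emptyset$, and let $\mathcal N=\sum_iQ_{\{i\}}$. Then $\mathcal NO_X=|X|O_X$ and $Q_Z\le\sum_{i\in Z}Q_{\{i\}}$. For $\mu\ge1$, we set

$$\langle O',O\rangle_w=\sum_Xw(X)\langle O'_X,O_X\rangle_\varrho,\qquad w(X)=\mu^{2|X|}e^{\Phi(X\cup\{0\})}.$$

A *local sum* is a superoperator $\mathcal W=\sum_Z\mathcal W_Z$ in which $\mathcal W_Z$ acts on the sites $Z$ and $\mathcal W_Z1=0$. It need not have Lindblad form. We measure its strength by

$$\|\mathcal W\|_\kappa=\sup_i\sum_{Z\ni i}e^{\kappa|Z|+\Phi(Z)/2}\|\mathcal W_Z\|.$$

**Lemma 2.** *Let $\theta_Z=\mu^{|Z|-1}e^{\Phi(Z)/2}$. Every local sum satisfies*

$$|\langle O,Q_Z\mathcal W_ZO\rangle_w|\le\theta_Z\|\mathcal W_Z\|\,\|Q_ZO\|_w^2,\tag{S5}$$

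$$\sum_Z|\langle O',(1-Q_Z)\mathcal W_ZO\rangle_w|\le\frac{\sqrt{17}\,\ell}{\mu}\|\mathcal W\|_0\,\|(\mathcal N+1)^{1/2}O'\|_w\|\mathcal N^{1/2}O\|_w.\tag{S6}$$

*If $\mathcal W_Z$ is anti-Hermitian for $\langle\cdot,\cdot\rangle_\varrho$, then also*

$$|\mathrm{Re}\langle O,\mathcal W_ZO\rangle_w|\le(\theta_Z-1)\|\mathcal W_Z\|\,\|Q_ZO\|_w^2.\tag{S7}$$

*Proof.* We have $\mathcal W_Z=\mathcal W_ZQ_Z$, and $\mathcal W_Z$ preserves $Y=X\setminus Z$. Fix $Y$. For nonempty $S\subset Z$, monotonicity and Eq. (S2) give

$$w(Y\cup S)\le w(Y\cup Z)\le\theta_Z^2\,w(Y\cup S).$$

On the range of $Q_Z$, multiplication by $w^{1/2}$ is therefore a constant times an operator $b$ with $1\le b\le\theta_Z$. Passing to the weighted product replaces $W=Q_Z\mathcal W_ZQ_Z$ by $bWb^{-1}=W+[b,W]b^{-1}$. Subtracting $(1+\theta_Z)/2$ from $b$ shows that $\|[b,W]\|\le(\theta_Z-1)\|W\|$.

This proves Eq. (S5). It also proves Eq. (S7), because an anti-Hermitian $\mathcal W_Z$ equals $W$, and the unweighted quadratic form of $W$ is imaginary.

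For Eq. (S6), note that $w(Y\cup S)\ge w(Y\cup\{j\})$ for $j\in S$. The term belonging to $Z$ is then at most $\|\mathcal W_Z\|\,\|Q_ZO\|_w\,(\sum_{j\in Z}h_j)^{1/2}$, where

$$h_j=\sum_{Y\not\ni j}\frac{w(Y)}{w(Y\cup\{j\})}\|O'_Y\|_w^2 .$$

By the Cauchy–Schwarz inequality, the sum over $Z$ is at most $\|\mathcal W\|_0\,\|\mathcal N^{1/2}O\|_w\,(\sum_jh_j)^{1/2}$. Finally, Eq. (S4) gives $\sum_jh_j\le17\ell^2\mu^{-2}\|(\mathcal N+1)^{1/2}O'\|^2_w$. ∎

**Lemma 3.** *Let $\mathcal L$ be a local sum such that, for some $g>0$,*

$$\mathrm{Re}\langle O,\mathcal LO\rangle_w\le-g\,\|\mathcal N^{1/2}O\|_w^2\quad\text{whenever }O_\emptyset=0.\tag{S8}$$

*Then (C1) holds with this $g$, and $|\omega_\Lambda(O)|\le(1+5\ell\|\mathcal L\|_0/g)\,\|O\|_w$ for all $O$.*

*Proof.* Let $\mathcal G$ be the compression of $\mathcal L$ to the orthogonal complement of $1$. Since $\mathcal L1=0$, the eigenvalues of $\mathcal L$ are zero and those of $\mathcal G$. On this complement $\mathcal N\ge1$, so Eq. (S8) gives (C1).

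Now put $A=\mathcal G^{-1}(O-O_\emptyset)$. Equation (S8) implies $\|\mathcal N^{1/2}A\|_w\le\|O\|_w/g$. From $\omega_\Lambda(\mathcal LA)=0$ we obtain

$$\omega_\Lambda(O)=\langle1,O\rangle_w-\langle1,\mathcal LA\rangle_w.$$

Equation (S6) with $O'=1$ bounds the last term. ∎

### C. Stability under strong coherent interactions

Bounding a perturbation relative to a number operator is familiar from ground state theory [18]. The weight $\Phi$ lets us include, in addition, interactions that are arbitrarily large compared with the damping.

**Proposition 1.** *Let $\mathcal L=\sum_i\mathcal D_i+\sum_{i<j}i[h_{ij},\cdot\,]+\mathcal W$. Take $g>0$, $\mu=1$, and a positive integer $\ell\ge4J/g$. Assume the following:*

1. *The single-site terms obey $\mathcal D_i1=0$ and $\langle1,\mathcal D_i\,\cdot\,\rangle_\varrho=0$. For single-site operators $A\perp1$, they obey $\mathrm{Re}\langle A,\mathcal D_iA\rangle_\varrho\le-g\|A\|_\varrho^2$.*
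2. *Each $h_{ij}$ is a Hermitian operator on the sites $i,j$ that commutes with $\varrho$. Its spectrum lies in an interval of length $|V_{ij}|$.*
3. *$\mathcal W$ is a local sum with $\|\mathcal W\|_0\le g/(28\ell)$.*

*Then Eq. (S8) holds with $g/2$ in place of $g$.*

*Proof.* We count contributions to $\mathrm{Re}\langle O,\mathcal LO\rangle_w$ in units of $\|\mathcal N^{1/2}O\|_w^2$. The $\mathcal D_i$ preserve each sector $X$ and together contribute at most $-g$.

Since $h_{ij}$ commutes with $\varrho$, the map $i[h_{ij},\cdot\,]$ is anti-Hermitian with norm at most $|V_{ij}|$. Equation (S3) and convexity give $\theta_{\{i,j\}}-1\le(1+6|i-j|)^{3/2}/\ell$. By Eq. (S7), the interactions contribute at most $J/\ell\le g/4$.

Finally, $\mathcal N+1\le2\mathcal N$ on operators with $O_\emptyset=0$. By Eqs. (S5) and (S6), $\mathcal W$ contributes at most $(1+\sqrt{34}\,\ell)\|\mathcal W\|_0\le g/4$. ∎

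## IV. Strong dephasing

To prove condition (ii), take $\varrho$ maximally mixed, $\ell=1$, and $\mu=12$. Pauli strings are then orthogonal. Write $\mathcal N=\mathcal N_\perp+\mathcal N_z$, where $\mathcal N_\perp$ counts the factors $\sigma_x$ and $\sigma_y$, and $\mathcal N_z$ counts the factors $\sigma_z$. We bound the real part of each term as a quadratic form on operators with $O_\emptyset=0$.

The single-atom Hamiltonian acts anti-Hermitianly and preserves each sector $X$. It contributes nothing, for any $\Omega$ and $\Delta$.

The dissipation maps $\sigma_{x,y}\mapsto-\Gamma\sigma_{x,y}$ and $\sigma_z\mapsto-\gamma\sigma_z-\gamma1$. Its diagonal part is $-\Gamma\mathcal N_\perp-\gamma\mathcal N_z$. By Eq. (S6), the remainder contributes at most $(\sqrt{34}/12)\gamma\mathcal N\le\gamma\mathcal N/2$.

The map $i[V_{ij}n_in_j,\cdot\,]$ is anti-Hermitian with norm at most $|V_{ij}|$. It preserves the set of sites carrying $\sigma_x$ or $\sigma_y$, and it vanishes unless this set contains $i$ or $j$. We may therefore apply Eq. (S7) to that component of $O$ alone. With Eq. (S3), the interactions contribute at most $12J\mathcal N_\perp$.

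Under condition (ii), the total is at most

$$-(\Gamma-12J)\mathcal N_\perp-\gamma\mathcal N_z+\frac\gamma2\mathcal N\le-\frac\gamma2\mathcal N .$$

By Eqs. (S5) and (S6), a complex parameter change of size $\delta$ adds at most a constant times $\delta\mathcal N$. The norm $\|O\|_w$ of a local operator does not depend on $\Lambda$. Lemma 3 thus gives (C1) and (C2), with a gap of at least $\gamma/2$ at the real point. ∎

## V. Strong fields

Let $R=\sqrt{\Omega^2+\Delta^2}$ and $E=\gamma+\gamma_p+J$. We may assume $\Omega\neq0$, since condition (i) covers $\Omega=0$. We take $\mu=1$, $g=\gamma/4$, and $\ell=\lceil16E/\gamma\rceil\le17E/\gamma$. Assumption 3 of Proposition 1 then follows from

$$\|\mathcal W\|_0\le\frac{\gamma^2}{1904\,E}.\tag{S9}$$

### A. Secular generator

Write $\mathcal L=\mathcal L_0+\mathcal L_1$, where $\mathcal L_0$ is generated by the single-atom Hamiltonian. The superoperator $\mathcal L_1(t)=e^{t\mathcal L_0}\mathcal L_1e^{-t\mathcal L_0}$ has period $\tau=2\pi/R$. Let $\bar{\mathcal L}_1$ be its time average, as in dressed-atom theory [19].

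Label the dressed states so that $|g\rangle=\alpha|0\rangle+\beta|1\rangle$ and $|r\rangle=-\beta|0\rangle+\alpha|1\rangle$, with real $\alpha\ge|\beta|>0$. Averaging splits each jump operator into its frequency components. This yields dephasing in the dressed basis, together with transitions $1\to0$ and $0\to1$ at the rates

$$\gamma_\downarrow=\gamma\alpha^4+4\gamma_p\alpha^2\beta^2,\qquad\gamma_\uparrow=\gamma\beta^4+4\gamma_p\alpha^2\beta^2 .$$

On each site, we choose $\varrho\propto|0\rangle\langle0|+q|1\rangle\langle1|$ with $q=\gamma_\uparrow/\gamma_\downarrow$. Note that $\beta^4/\alpha^4\le q\le1$.

The single-site part of $\mathcal L_0+\bar{\mathcal L}_1$ is diagonal in the orthogonal basis

$$1,\qquad|1\rangle\langle1|-\frac{q}{1+q},\qquad|0\rangle\langle1|,\qquad|1\rangle\langle0|.$$

Its three nonzero eigenvalues have real parts at most $-(\gamma_\uparrow+\gamma_\downarrow)/2\le-\gamma/4$. This verifies assumption 1.

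The averaged interaction $h_{ij}$ conserves the number of atoms in $|1\rangle$, so it commutes with $\varrho$. It equals $V_{ij}$ times an average of projectors. This verifies assumption 2.

### B. Removing the nonsecular terms

We first need a bound on $\mathcal L_1$ that stays finite when $\varrho$ is almost pure. Put $\hat A=\varrho^{1/4}A\varrho^{-1/4}$. Since $\beta^2\le\sqrt q\,\alpha^2$ and $q\le1$,

$$\begin{aligned}\|\widehat{\sigma^\dagger}\|^2&=(\beta^2+\sqrt q\,\alpha^2)(\alpha^2+\beta^2/\sqrt q)\le2,\\ \|\hat n\|^2&=(\beta^2+\sqrt q\,\alpha^2)(\beta^2+\alpha^2/\sqrt q)\le2.\end{aligned}$$

The map $O\mapsto AOB^\dagger$ has norm at most $\|\hat A\|\|\hat B\|$, and dephasing is equivalent to the jump operator $2\sqrt{\gamma_p}\,n$. The dissipator of one site therefore has norm at most $(2+\sqrt2)(\gamma+4\gamma_p)$. Each interaction term has norm at most $4|V_{ij}|$. With Eq. (S3), this gives

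$$\|\mathcal L_1\|_1\le e(2+\sqrt2)(\gamma+4\gamma_p)+4e^2J\le38E .$$

The same bound holds for $\mathcal L_1(t)$ and $\bar{\mathcal L}_1$, because $e^{t\mathcal L_0}$ is a product of single-site unitaries for $\langle\cdot,\cdot\rangle_\varrho$.

We now apply one Schrieffer–Wolff step [20] and bound the remainder to all orders, using the commutator estimate of Ref. [21] adapted to our norm. Define

$$\mathcal S=\frac1\tau\int_0^\tau t\,\mathcal L_1(t)\,dt,\qquad\|\mathcal S\|_1\le\frac{38\pi E}{R}\le\frac{120E}R .$$

Integration by parts gives $[\mathcal S,\mathcal L_0]=\bar{\mathcal L}_1-\mathcal L_1$. We obtain the exact identity

$$e^{\mathcal S}\mathcal Le^{-\mathcal S}=\mathcal L_0+\bar{\mathcal L}_1+\mathcal W,\qquad\mathcal W=\sum_{k\ge1}\frac{\mathrm{ad}_{\mathcal S}^k}{k!}\,\frac{k\mathcal L_1+\bar{\mathcal L}_1}{k+1}.\tag{S10}$$

The commutator of two local sums is again a local sum if we assign $[\mathcal S_Z,\mathcal K_{Z'}]$ to $Z\cup Z'$. Only overlapping sets contribute. By Eq. (S2), the weight of their union in $\|\cdot\|_\kappa$ is at most the product of their weights.

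A given site of the union lies in $Z$ or in $Z'$. Summing over the other set costs a factor $|Z|$ or $|Z'|$, respectively. Using $me^{-\epsilon m}\le1/(e\epsilon)$, we find for $0<\epsilon\le\kappa$

$$\|[\mathcal S,\mathcal K]\|_{\kappa-\epsilon}\le\frac4{e\epsilon}\|\mathcal S\|_\kappa\|\mathcal K\|_\kappa .$$

Applying this $k$ times with $\epsilon=1/k$, and using $(k/e)^k\le k!$, yields

$$\|\mathrm{ad}^k_{\mathcal S}\mathcal K\|_0\le k!\,(4\|\mathcal S\|_1)^k\,\|\mathcal K\|_1.\tag{S11}$$

Under condition (iii), we have $4\|\mathcal S\|_1<1/5$. Hence

$$\|\mathcal W\|_0\le5\|\mathcal S\|_1\cdot38E\le\frac{22800\,E^2}R\le\frac{\gamma^2}{4000\,E}.$$

This is less than half of the bound in Eq. (S9).

Now keep $\varrho$ and $\mathcal S$ fixed, and make a complex parameter change of size $\delta$. It adds to $\mathcal L$ a local sum $\mathcal K$ with $\|\mathcal K\|_1\le C\delta$, where $C$ may depend on the real point but not on $\Lambda$. By Eq. (S11), $\|\mathcal W\|_0$ grows by at most $2C\delta$.

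Thus Eq. (S9) holds on a $\Lambda$-independent ball, and Proposition 1 and Lemma 3 apply there to $\mathcal L'=e^{\mathcal S}\mathcal Le^{-\mathcal S}$. Since $\mathcal L$ and $\mathcal L'$ are similar, (C1) holds for $\mathcal L$ with a gap of at least $\gamma/8$.

### C. Local observables

Let $\omega'_\Lambda$ be the stationary functional of $\mathcal L'$. Then $\omega_\Lambda(O)=\omega'_\Lambda(e^{\mathcal S}O)$. Since $\|\mathcal L'\|_0$ is bounded uniformly in $\Lambda$, Lemma 3 reduces (C2) to a bound on $\|e^{\mathcal S}O\|_w$.

Let $O$ be supported in a set $Z$ containing the origin. Each term of $\mathcal S$ acts on at most two sites and gives zero unless it touches the current support. Each application therefore adds at most one site. Equation (S2) then gives

$$\|\mathcal S^kO\|_w\le e^{\Phi(Z)/2}\,\|O\|_\varrho\,\|\mathcal S\|_0^k\;|Z|(|Z|+1)\cdots(|Z|+k-1).$$

Summing the exponential series, we obtain

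$$\|e^{\mathcal S}O\|_w\le e^{\Phi(Z)/2}\,(1-\|\mathcal S\|_0)^{-|Z|}\,\|O\|_\varrho .$$

Since $\|\mathcal S\|_0<1/20$, the right side is bounded independently of $\Lambda$. This proves (C2) under condition (iii). Together with Secs. II and IV and Lemma 1, it completes the proof of the theorem. ∎
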